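\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A counting proof of the strong form of Neumann's BFC-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a subgroup of a group $G$ such that every element of $K$ has at most $n$ conjugates in $G$. Acciarri and Shumyatsky proved that the derived group of the normal closure of $K$ has finite order bounded in terms of $n$. We give a proof that consists of one double count and one commutator identity, and quotes no theorem, not even Schur's. It yields the explicit bound $(n+1)^{n^4}$.
\end{abstract}

\maketitle

\section{Introduction}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$, and we denote the conjugacy class of $x$ in $G$ by $x^G$. Groups may be infinite.

\begin{theorem}\label{main}
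Let $n$ be a positive integer and $K$ a subgroup of a group $G$ such that $|x^G|\le n$ for every $x\in K$. Let $H=\langle K^G\rangle$ be the normal closure of $K$. Then
\[
|H'|\le (n+1)^{n^4}.
\]
\end{theorem}

\subsection*{Previous results}
For $K=G$, the finiteness of $G'$ is B.~H.~Neumann's BFC-theorem \cite{N}. In that case Wiegold \cite{W} found the first explicit bound, and Guralnick and Mar\'oti \cite{GM} proved $|G'|\le n^{(7+\log_2n)/2}$ using the classification of finite simple groups. For arbitrary $K$, Theorem~\ref{main} with an unspecified function of $n$ as the bound is the main result of Acciarri and Shumyatsky \cite[Theorem~1.1]{AS}. Their proof has four parts:
\begin{enumerate}
\item a lemma from \cite{DS} giving coset representatives of bounded word length;
\item a bound on $|[H,x]|$ for $x\in K$, obtained from (1) and Schur's theorem;
\item an extremal argument in the style of Wiegold: if $a\in K$ has $|a^H|$ maximal, then $[H,u]\le[H,a]$ for all $u$ in a subgroup of bounded index in $K$;
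\item a passage to two successive quotients, with a Dietzmann-type lemma and two further uses of Schur's theorem.
\end{enumerate}
The simplest earlier proof that I know is obtained by specializing Shumyatsky's extension to approximate subgroups \cite[Theorem~1.1]{S}. It keeps (1)--(3). In place of (4), it multiplies together the normal closures of boundedly many subgroups $[H,x]$.

\subsection*{What is new}
The proof below uses none of (1)--(4). The main point, Step~1, is that a double count bounds outright the number of commutators between the natural generators of $H$. No explicit bound is stated in \cite{AS} or \cite{S}. Ours is exponential in a power of $n$, which is unavoidable (Section~\ref{lower}).

Step~2 adapts classical ideas. The reordering of factors is that of Dietzmann's lemma, and identity~\eqref{short} comes from Ornstein's proof of Schur's theorem (see \cite[Chapter~5]{R}). We observe that this identity needs no central element, and that it stays inside the set of commutators counted in Step~1. Bounding a set of commutators as an intermediate goal is also a known strategy; for instance, Eberhard and Shumyatsky \cite[Section~5]{ES} do so after passing to subgroups of bounded index.

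Section~\ref{proof} is the entire proof. Section~\ref{compl} contains complements on which it does not depend.

\section{Proof of Theorem~\ref{main}}\label{proof}

Put
\[
X=\bigcup_{g\in G}K^g,\qquad \Gamma=\{[x,y]: x,y\in X\}.
\]
The set $X$ generates $H$ and is closed under conjugation and squaring. Each of its elements has at most $n$ conjugates. The set $\Gamma$ is closed under conjugation and inversion. Thus $\langle\Gamma\rangle$ is a normal subgroup modulo which the generators of $H$ commute, and so $H'=\langle\Gamma\rangle$.

\medskip
\noindent\textbf{Step 1: $|\Gamma|\le n^4$.}
Let $[x_1,y_1],\dots,[x_t,y_t]$ be distinct commutators with $x_i\in K$ and $y_i\in X$. Consider the cosets
\[
A_i=C_K(y_i)\,x_i\qquad(1\le i\le t).
\]
Since $[ux,y]=[x,y]$ whenever $u$ commutes with $y$, every $x\in A_i$ satisfies
\[
[x_i,y_i]=[x,y_i]\in x^{-1}x^G .
\]
The set $x^{-1}x^G$ has at most $n$ elements. Hence no $x\in K$ lies in $A_i$ for more than $n$ values of $i$.

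Each $C_K(y_i)$ has index at most $n$ in $K$. So $D=\bigcap_iC_K(y_i)$ has finite index $d$ in $K$, and each $A_i$ is a union of at least $d/n$ of the $d$ right cosets of $D$. Counting the pairs $(i,Dx)$ with $Dx\subseteq A_i$ gives $td/n\le dn$, that is, $t\le n^2$.

Thus there are at most $n^2$ commutators $[x,y]$ with $x\in K$ and $y\in X$. Each has at most $n^2$ conjugates $[x^g,y^g]$, and these conjugates make up $\Gamma$. Hence $|\Gamma|\le n^4$.

\medskip
\noindent\textbf{Step 2: $|H'|\le(n+1)^{|\Gamma|}$.}
Let $c=[x,y]$ with $x,y\in X$. As $C_G(y)$ has index at most $n$, some power $c^r$ with $1\le r\le n$ commutes with $y$. Since $c\,c^y=[x,y^2]$, we get
\begin{equation}\label{short}
c^{\,r+1}=c\,(c^y)^r=[x,y^2]\,(c^y)^{r-1}. \tag{$*$}
\end{equation}
The right side is a product of only $r$ elements of $\Gamma$. So a word in the alphabet $\Gamma$ with $n+1$ equal consecutive letters can be shortened without changing its value.

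Order $\Gamma$ arbitrarily as $c_1<\dots<c_s$. Given $h\in H'$, take the lexicographically first among the shortest words in $\Gamma$ with value $h$. Its letters are in nondecreasing order, because an adjacent pair $b\cdot c$ with $b>c$ could be replaced by $c\cdot b^c$. Therefore
\[
h=c_1^{e_1}\cdots c_s^{e_s}\qquad\text{with }0\le e_i\le n .
\]
It follows that $|H'|\le(n+1)^s\le(n+1)^{n^4}$. \qed

\section{Complements}\label{compl}

\subsection{If Schur's theorem is granted}\label{schur}
The earlier proofs quote Schur's theorem: if $|L:Z(L)|$ is finite, then $|L'|$ is bounded in terms of it. With the same allowance, Step~2 can be omitted. Take a complete list of the at most $n^2$ commutators $[x_i,y_i]$ in Step~1, and let $L\le H$ be generated by the at most $2n^3$ conjugates of the $x_i$ and $y_i$. Then $\Gamma\subseteq L'$, so $H'=L'$. Intersecting the centralizers of the generators gives $|L:Z(L)|\le n^{2n^3}$, and Schur's theorem bounds $|H'|$. So Step~1 together with this observation replaces all of (1)--(4).

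\subsection{An exponential bound is necessary}\label{lower}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Let $G=D_8\wr C_m$, where $D_8$ is dihedral of order $8$, and let $K$ be one of the $m$ factors of the base group. Every conjugate of an element of $K$ lies in one of these factors, and each factor contains at most two of them. Thus $|x^G|\le2m\le n$ for $x\in K$. Here $H$ is the base group, and $|H'|=2^{\lfloor n/2\rfloor}$.

\subsection{Approximate subgroups}
The same count gives an explicit form of \cite[Theorem~1.1]{S}. Below, $A^2$ and $A^3$ denote the product sets $AA$ and $AAA$.

\begin{proposition}
Let $A=A^{-1}$ be a nonempty subset of a group $G$ such that $A^2\subseteq EA$ for some $E\subseteq G$ with $|E|\le k$. Suppose that $|a^G|\le n$ for all $a\in A$, and let $H=\langle A^G\rangle$. Then $|H'|\le(n+1)^{4k^4n^{12}}$.
\end{proposition}

\begin{proof}
Put $Y=\bigcup_{g\in G}A^g$. Let $[x_1,y_1],\dots,[x_t,y_t]$ be distinct commutators with $x_i\in A$ and $y_i\in Y$. The centralizer $N$ of the finite set $\bigcup_i y_i^G$ is normal of finite index in $G$. Use bars for images in $G/N$. Since $[x,y_i]$ depends only on $\bar x$, we may define
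\[
B_i=\{\bar x: x\in A^3,\ [x,y_i]=[x_i,y_i]\}.
\]
Some right coset of $C_G(y_i)/N$ contains at least $|\bar A|/n$ elements of $\bar A$. Fix one of them, $\bar a_0$. As $\bar a$ runs over these elements, the products $\bar a\bar a_0^{-1}\bar x_i$ are distinct members of $B_i$. Hence $|B_i|\ge|\bar A|/n$.

An element of $A^3$ has at most $n^3$ conjugates, so, as in Step~1, its image lies in $B_i$ for at most $n^3$ values of $i$. Also $A^3\subseteq E^2A$, so $|\bar A^3|\le k^2|\bar A|$. Double counting gives $t|\bar A|/n\le n^3k^2|\bar A|$, that is, $t\le k^2n^4$.

Now take the list to be complete, and let $S$ be the set of conjugates of the $x_i$ and $y_i$. Then $|S|\le2k^2n^5$. Every commutator of two elements of $Y$ is a commutator of two elements of $S$, so $\langle S\rangle'=H'$.

Let $X$ be the set of all powers of elements of $S$, and let $\Gamma$ be the set of commutators of two elements of $X$. For $x,y\in S$ there are $1\le p,q\le n$ such that $x^p$ commutes with $y$ and $y^q$ commutes with $x$. Then $[x^i,y^j]$ depends only on $i$ modulo $p$ and $j$ modulo $q$. Hence $|\Gamma|\le n^2|S|^2\le4k^4n^{12}$.

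Apart from the finiteness of $\Gamma$, Step~2 uses only that the generating set $X$ is closed under conjugation and squaring, and that its elements have at most $n$ conjugates. These properties hold here, so $|H'|=|\langle X\rangle'|\le(n+1)^{|\Gamma|}$.
\end{proof}

\end{document}
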